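\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\mS}{\mathcal S}
\newcommand{\mK}{\mathcal K}
\newcommand{\tr}{^{\mathsf T}}

\title{The Worst-Case Stability Threshold of the MaxWeight Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a switched queueing network, the MaxWeight policy selects a feasible schedule $\sigma$ with the largest value of $\sum_j Q_j\sigma_j$. Bramson, D'Auria and Walton showed that this policy can be transient in a subcritical multihop network. We determine exactly how much of the capacity region it guarantees. For $n\ge3$, MaxWeight is positive recurrent in every single class network with $n$ queues and load at most $1/(n-1)$. At every larger subcritical load, it is transient in some line of $n$ queues in tandem. With two queues, it is always maximally stable. We also show that transience occurs at arbitrarily small loads when jobs have unit size, routes have two hops, and the schedules are the independent sets of a graph.
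\end{abstract}

\section{Introduction.}

A switched network consists of $n$ single class queues and a finite set $\mS\subset\mathbb Z_+^n$ of \emph{schedules}, which lists the amounts of work that the queues can receive simultaneously. When the queue lengths are $Q_j$, the \emph{MaxWeight policy} uses a solution of
\begin{equation}\label{mw}
\text{maximize}\quad\sum_j Q_j\sigma_j\quad\text{over}\quad\sigma\in\mS .
\end{equation}
Let $\rho$ be the vector of traffic intensities and $\langle\mS\rangle$ the convex hull of $\mS$. The \emph{load} of the network is
\[
\ell=\min\{\theta>0:\rho\in\theta\langle\mS\rangle\}.
\]
The network is \emph{subcritical} when $\ell<1$, and a policy is \emph{maximally stable} if it is positive recurrent whenever $\ell<1$.

Tassiulas and Ephremides \cite{TE} proved that MaxWeight is maximally stable when each job visits only one queue. For multihop networks, Andrews and Zhang \cite{AZ} found an unstable fluid model for a variant of the policy. Bramson, D'Auria and Walton \cite{BDW17} reported simulations of instability, and stated that up to half of the capacity can be lost in a certain family of networks.

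The work closest to ours is \cite{BDW21}, where the same authors gave the first proof that MaxWeight itself can be transient at a subcritical load. Their parameter conditions force $\ell>1/2$, and their numerical example has $62$ queues and load $49/72$. They also proved maximal stability for tandem and pure branching networks whose queues have a common mean job size, and stability of MaxWeight with weights $1/\rho_j$.

These results leave open whether MaxWeight always stabilizes some fixed fraction of the capacity region. Such guarantees are known for maximal and greedy maximal scheduling, in terms of the interference structure \cite{CKLS,JLS}. On the other hand, multiclass FIFO networks can be unstable at arbitrarily small traffic intensities \cite{Br94}. Here, we show that no fixed fraction is guaranteed for MaxWeight, and we compute the guaranteed fraction for every $n$. The model is that of \cite{BDW21} and is recalled in Section \ref{sec:model}. All results hold for every rule for breaking ties in \eqref{mw}.

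\subsection*{Instability above load $1/(n-1)$.}

In a \emph{tandem network}, all jobs enter at the first queue and visit the queues in order.

\begin{theorem}\label{thm:unstable}
Let $n\ge3$ and $1/(n-1)<\ell<1$. There is a tandem switched network with $n$ queues, Bernoulli arrivals and load $\ell$ whose queueing network process is transient under MaxWeight.
\end{theorem}

The mean job sizes in this example differ between queues. So, the hypothesis of equal means in the tandem theorem of \cite{BDW21} cannot be removed, even for three queues. As in the examples of Lu--Kumar \cite{LK} and Rybko--Stolyar \cite{RS}, queues that could be served together end up being served in turn, and the backlog grows over successive cycles. The proof is given in Section \ref{sec:unstable}.

\subsection*{Stability up to load $1/(n-1)$.}

\begin{theorem}\label{thm:stable}
Consider a single class switched network with $n\ge2$ queues, and with arbitrary schedules, routing matrix and mean job sizes. If $\ell<1$ and $\ell\le1/(n-1)$, then the queueing network process is positive recurrent under MaxWeight.
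\end{theorem}

Theorem \ref{thm:stable} is proved in Section \ref{sec:stable}. The two theorems together give the following.

\begin{corollary}
For $n\ge3$ and $\ell\in(0,1)$, MaxWeight is positive recurrent in all networks with $n$ queues and load $\ell$ if and only if $\ell\le1/(n-1)$. It is maximally stable in every network with two queues.
\end{corollary}

\subsection*{Instability with unit-sized jobs.}

The threshold remains $1/(n-1)$ if all jobs must have unit size. Indeed, a geometric job size with mean $w$ can be replaced by a unit size, with the job rejoining the same queue with probability $1-1/w$. This changes neither the queue length process nor $\rho$.

The counterexample in \cite{BDW21} has unit-sized jobs and fixed routes with two hops. Our last result shows that no fixed fraction of the capacity is guaranteed in that setting either. The schedules can even be those of the usual interference model for wireless networks.

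\begin{theorem}\label{thm:graph}
Let $k\ge28$ be a multiple of $4$, and $n=k(2k+1)$. There is a network with $n$ queues, unit-sized jobs, Bernoulli arrivals and fixed two-hop routes, whose schedules are the indicators of the independent sets of a graph, such that $\ell\le24/k\le35/\sqrt n$ and, under MaxWeight,
\[
\liminf_{t\to\infty}\frac1t\sum_jQ_j(t)\ge\frac25\qquad\text{almost surely.}
\]
\end{theorem}

The proof, in Section \ref{sec:graph}, can be read independently of the others. We do not know whether the order $n^{-1/2}$ is optimal within this restricted class.

\section{Notation and Model Description.}\label{sec:model}

Vectors are columns, $e_j$ is the $j$th unit vector, and $|\cdot|$ is the $L^1$ norm. The set $\mS$ contains each $e_j$. With any schedule, it also contains all smaller vectors in $\mathbb Z_+^n$. External arrivals are independent over queues and i.i.d.\ over time slots, with finite means $a_j$. Job sizes at queue $j$ are geometric with mean $w_j\ge1$.

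In slot $t$, a solution $\sigma(t)$ of \eqref{mw} is chosen by a fixed, possibly randomized, rule depending on $Q(t)$. Queue $j$ receives $\sigma_j(t)\wedge Q_j(t)$ units of work, each of which completes a job with probability $1/w_j$. Completed jobs are routed independently according to a substochastic matrix $P$ with $I-P$ invertible. They join their new queues at the end of the slot, as do the external arrivals. The total arrival rates are $\lambda=(I-P\tr)^{-1}a$, which we assume to be positive, and $\rho_j=w_j\lambda_j$.

We call the Markov chain $Q$ \emph{positive recurrent} if the time $t\ge1$ at which it first visits some fixed finite set has finite mean from every initial state. For irreducible chains, this is the usual notion. We call $Q$ \emph{transient} if $|Q(t)|\to\infty$ almost surely from every initial state.

It is convenient to measure service in jobs. Set
\[
\mK=\{(\sigma_j/w_j)_j:\sigma\in\langle\mS\rangle\},
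\]
so that $\lambda/\ell\in\mK$. With $\hat x_j(s)=(\sigma_j(s)\wedge Q_j(s))/w_j$, we can write
\begin{equation}\label{mart}
Q(t)=Q(0)+at-(I-P\tr)\sum_{s<t}\hat x(s)+W(t).
\end{equation}
Here, $W$ is the sum of the centered external arrivals and a martingale with bounded increments.

A \emph{fluid solution} is a nonnegative path $q$ satisfying, for some Lipschitz $X$ with $X(0)=0$,
\begin{equation}\label{fluid}
q(t)=q(0)+at-(I-P\tr)X(t),\qquad
x(t):=X'(t)\in\argmax_{x\in\mK}\sum_jw_jq_j(t)x_j\quad\text{a.e.}
\end{equation}
If $q$ is a fluid solution, so are its time shifts and its rescalings $q(c\,\cdot)/c$. The next two facts are standard (see \cite{Dai} and the appendix of \cite{BDW21}). We prove them in the Appendix in the form needed here.

\begin{lemma}\label{lem:fluid}
Fix $T,C,\epsilon>0$.

(a) Every sequence of fluid solutions on $[0,T]$ with bounded initial states has a subsequence that converges uniformly to a fluid solution.

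(b) There are $\eta>0$ and $c_0$ with the following property. If $c\ge c_0$, $|Q(0)|\le Cc$ and $\max_{t\le cT}|W(t)|\le\eta c$, then some fluid solution satisfies $\sup_{t\le T}|Q(\lfloor ct\rfloor)/c-q(t)|\le\epsilon$.
\end{lemma}

\begin{proposition}\label{prop:dai}
If there is $t_0>0$ such that $q(t_0)=0$ for all fluid solutions with $|q(0)|\le2$, then $Q$ is positive recurrent.
\end{proposition}

\section{Proof of Theorem \ref{thm:unstable}.}\label{sec:unstable}

\subsection{Main Setup.}

In this section, $m=n-1\ge2$ and the queues are labeled $0,1,\dots,m$. One job arrives at queue $0$ in each slot with probability $a$. Let $\delta\le1/4$ be the reciprocal of an integer, let $N=8/\delta$, and let $L$ be a large multiple of $1/\delta$. The mean job sizes are
\[
w_0=L,\qquad w_j=L^{m+2-j}\quad(1\le j\le m),
\]
so that $w_1\gg w_2\gg\dots\gg w_m\gg w_0$. Define the service rate vectors
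\begin{equation}\label{rates}
x^1=Ne_0+(1+\delta)e_1,\qquad x^k=e_{k-1}+(1+\delta)e_k\quad(2\le k\le m),\qquad x^*=e_1+\dots+e_m .
\end{equation}
The set $\mS$ consists of those $\sigma\in\mathbb Z_+^n$ for which one of these vectors $x$ satisfies $\sigma_j\le w_jx_j$ for all $j$. The numbers $w_jx_j$ are integers. So, $\mK$ is the set of nonnegative vectors dominated by a convex combination of the vectors \eqref{rates}, and it does not depend on $L$.

The load equals $a\ell_1$, where $\ell_1=\min\{\theta:\mathbf 1\in\theta\mK\}$. Since $\mathbf 1\le x^*+x^1/N$, and $x_1\le1+\delta$ on $\mK$, we have $1/(1+\delta)\le\ell_1\le1+1/N$. Given $\ell\in(1/m,1)$, we can therefore fix $\delta$ so small that $a:=\ell/\ell_1$ satisfies
\begin{equation}\label{arange}
(1+\delta)/m<a<1 .
\end{equation}
The network then has load $\ell$. Constants in $O(\cdot)$ below depend only on $m$, $\delta$ and $a$, and $L$ is chosen last.

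The load is small because $x^*$ serves queues $1,\dots,m$ together. We will see that MaxWeight instead uses $x^1,\dots,x^m$ in turn, moving a single batch of jobs down the line while the next batch collects at queue $0$. Set
\[
\tau=\frac1{1+\delta-a},\qquad T=m\tau+1,\qquad r^*=\frac{Nw_0}{(1+\delta)w_m}=O(1/L),
\]
and let $\Gamma=\{e_0+re_m:0\le r\le r^*\}$ and $v=e_0+r^*e_m$.

\begin{proposition}\label{prop:return}
For large $L$, there are $\epsilon\in(0,1)$ and $\gamma>1$ with the following property. For every fluid solution on $[0,T]$ that starts within distance $\epsilon$ of $\Gamma$, there are $t\in[1,T]$ and $g\ge\gamma$ such that $q(t)=gv$ and $|q|\ge1/2$ on $[0,t]$.
\end{proposition}

We prove Proposition \ref{prop:return} in the next subsection, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:unstable}.]
Call a state $Q$ \emph{$c$-good} if $Q/c$ is within distance $\epsilon/2$ of $\Gamma$. Start the chain from a $c$-good state, with $c$ large. Since $W$ has bounded increments, the Azuma--Hoeffding inequality shows that Lemma \ref{lem:fluid}(b), with accuracy $\epsilon/4$, applies off an event of probability at most $C_1e^{-C_2c}$. The constants $C_1,C_2>0$ do not depend on the state. Off this event, Proposition \ref{prop:return} shows that the chain reaches, at a positive time and without emptying, a state that is $c'$-good for some $c'\ge\gamma c$.

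Apply the strong Markov property at the first such time, and iterate. The probability of ever emptying is at most $\sum_{i\ge0}C_1e^{-C_2\gamma^ic}$, which is less than $1$ for large $c$.

For integer $c$, the $c$-good state $ce_0$ can be reached from the empty state, by $c$ slots with an arrival and no completed job. Hence, the empty state is not recurrent. The empty state can be reached from every state, by slots with no arrivals in which every unit of work completes a job. So, no state is recurrent, and $|Q(t)|\to\infty$ almost surely.
\end{proof}

\subsection{Proof of Proposition \ref{prop:return}.}

Write $y_j=w_jq_j$. The \emph{scores} of the vectors \eqref{rates} are
\[
F_1=Ny_0+(1+\delta)y_1,\qquad F_k=y_{k-1}+(1+\delta)y_k\quad(2\le k\le m),\qquad F_*=y_1+\dots+y_m .
\]
By \eqref{fluid}, $x(t)$ is dominated by a convex combination of the vectors with maximal score, with equality in each coordinate where $q_j(t)>0$. We say that the solution is in \emph{mode $k$} when $F_k$ is the only maximal score. On an interval spent in mode $k$, the solution is determined by its initial value: $q_0,q_1,\dots$ successively solve one-dimensional reflection problems with service capacities $x^k_j$.

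\begin{lemma}\label{lem:cycle}
For large $L$, there is $\gamma_0>1$ with the following property. For each $r\in[0,r^*]$, there are times $0=t_1<\dots<t_{m+1}$, with $1<t_{m+1}<T$, such that all fluid solutions starting at $e_0+re_m$ agree on $[0,t_{m+1}]$. Moreover:

(a) The solution is in mode $k$ on $(t_k,t_{k+1})$. For $k<m$, only $F_k$ and $F_{k+1}$ are maximal at time $t_{k+1}$.

(b) Queue $k-1$ is empty on a final subinterval of $(t_k,t_{k+1})$.

(c) $|q|\ge1$ on $[0,t_{m+1}]$, and $q(t_{m+1})=gv$ with $g\ge\gamma_0$.
\end{lemma}

\begin{proof}
We construct a path, check its scores, and then show that no solution can leave it at a tie.

\smallskip
\emph{Step 1: The path.} In \emph{stage $k$}, which starts at time $t_k$, use the capacities $x^k$. For $k<m$, end the stage when queue $k-1$ is empty and $\delta y_k=(1+\delta)y_{k+1}$. End stage $m$ when queue $m-1$ is empty and $Ny_0=(1+\delta)y_m$.

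In stage $1$, queue $0$ empties at time $1/(N-a)$. From then on, $q_1=1-t/\tau$. Queue $2$ fills at rate $1+\delta$ throughout. Since $w_1=Lw_2$, we get $t_2=\tau+O(1/L)$.

After $t_2$, queue $0$ is not served, and $q_0=a(t-t_2)$. Put $\mu=(1+\delta)\tau$. By induction on $k=2,\dots,m$,
\[
t_k=(k-1)\tau+O(1/L),\qquad 0<q_{k-1}(t_k)=O(1/L),\qquad q_k(t_k)=\mu+O(1/L),
\]
and the other queues among $1,\dots,m$ are empty at time $t_k$, apart from the mass $r$ at queue $m$ when $k<m$. Indeed, in stage $k$, queue $k-1$ has no input and empties in time $O(1/L)$. Queue $k$ is served at rate $1+\delta$, and $q_k$ decreases until it is $O(1/L)$. This takes time $\tau+O(1/L)$.

At time $t_{m+1}=m\tau+O(1/L)$, the state is $gv$, with $g=a(m-1)\tau+O(1/L)$. By \eqref{arange}, $a(m-1)\tau>1$. The total mass increases until $t_m$ and then decreases to $g|v|$. So, the path satisfies (b) and (c).

\smallskip
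\emph{Step 2: The scores.} In stage $1$, the score $F_1$ exceeds each other score by at least
\[
Ny_0+\delta y_1-(1+\delta)(y_2+\dots+y_m).
\]
This quantity is nonnegative at time $0$. While $q_0>0$, its derivative is at least $\delta w_1-N^2w_0-4w_2>0$.

Next consider the rest of stage $1$, or a stage $k$ with $2\le k<m$, including the endpoints. There,
\begin{equation}\label{margin}
\delta y_k\ge(1+\delta)y_{k+1},\qquad y_k\ge y_k(t_{k+1})\ge\mu L^2/2,
\end{equation}
and the first inequality is strict before $t_{k+1}$. Hence, $F_k>F_{k+1}$ before $t_{k+1}$. Since $y_0$ and $w_mr$ are $O(L)$, each score other than $F_{k-1},F_k,F_{k+1}$ is at most $y_{k-1}+y_k+y_{k+1}+O(L)$. By \eqref{margin}, $F_k$ exceeds this by at least $\delta^2y_k/(1+\delta)-O(L)>0$.

In each stage $k\ge2$,
\[
F_k-F_{k-1}=(1+\delta)y_k-\delta y_{k-1}-Ny_0\mathbf 1_{\{k=2\}} .
\]
This vanishes at $t_k$ and increases while queue $k-1$ drains, since $w_{k-1}=Lw_k$. Afterwards, it is at least $(1+\delta)y_k-Ny_0$. The latter is positive, by \eqref{margin} if $k<m$, and by the definition of $t_{m+1}$ if $k=m$ and $t<t_{m+1}$.

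Finally, before the end of stage $m$, we have $F_m-F_*=\delta y_m>0$. If $m\ge3$, then also $F_1=Ny_0<F_m$, and $F_2,\dots,F_{m-2}$ vanish. So, the path satisfies (a), and it is a fluid solution.

\smallskip
\emph{Step 3: The ties.} A solution that agrees with the path at an interior time of a stage continues to agree with it until the end of that stage. It remains to consider the times $t_1,\dots,t_m$.

Let $1\le k<m$. For a short time after $t_{k+1}$, only $F_k$ and $F_{k+1}$ can be maximal, and queues $k$ and $k+1$ are nonempty. Over the first $s$ units of this time, queue $k$ serves at least $s$ and receives at most $as$. (It receives nothing if $k\ge2$, since queue $0$ is not served and queues $1,\dots,k-1$ stay empty.) Also, $q_{k+1}$ decreases by at most $\delta s$, and $q_0\le as$ if $k=1$. Consequently,
\[
(F_{k+1}-F_k)(t_{k+1}+s)\ge\big[\delta(1-a)w_k-2\delta w_{k+1}-Nw_0\big]s>0,
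\]
and the solution enters mode $k+1$.

At time $0$, there is a tie only if $r=r^*$, and it is between $F_1$ and $F_m$. For small $t$, let $\Phi=\Phi(t)$ be the time integral of the weight of $x^1$ in the convex combination dominating $x$. Since queues $0$ and $m$ are nonempty and the others start empty,
\[
X_0=N\Phi,\qquad X_m=(1+\delta)(t-\Phi),\qquad X_{m-1}\le X_1\le t+\delta\Phi .
\]
It follows that $N\Phi=q_1+X_1\le q_1+2t$. Using $N=8/\delta$, we obtain
\[
q_m-r^*\le-\delta t+2\Phi\le-\delta t/2+\delta q_1/4 .
\]
Let $R=Ny_0+\delta y_1-(1+\delta)y_m$. Since $R(0)=0$, these bounds give
\[
R(t)\ge(\delta w_1-\delta w_m/2-Nw_0)\,q_1+(\delta w_m/2-2Nw_0)\,t>0\qquad\text{for small }t>0 .
\]
If $m=2$, then $F_1-F_m=R$. If $m\ge3$, then $F_1-F_m=R+y_1-y_{m-1}$. In this case, $x^m_1=0$, so $X_1\le2\Phi$ and $q_1\ge(N-2)\Phi\ge X_1\ge q_{m-1}$. In both cases, $F_1>F_m$, and the solution enters mode $1$.
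\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:return}.]
Fix $\gamma\in(1,\gamma_0)$. If no $\epsilon$ works, there are solutions $q^{(i)}$ that violate the conclusion and whose initial distances to $\Gamma$ tend to $0$. By Lemma \ref{lem:fluid}(a), we may assume that they converge uniformly to a solution $q$ with $q(0)\in\Gamma$. Lemma \ref{lem:cycle} describes $q$.

For $k=2,\dots,m$, choose a closed interval $I_k\subset(t_k,t_{k+1})$ of positive length on which $q_{k-1}=0$. For large $i$, the solution $q^{(i)}$ is in mode $k$ on $I_k$. Also, its score $F_1$ is not maximal between the start of $I_2$ and the end of $I_m$, so its queue $1$ has no input then. The content of that queue at the start of $I_2$ tends to $0$ as $i\to\infty$. For large $i$, it therefore empties during $I_2$ and stays empty until the end of $I_m$. The same argument applies successively to queue $k-1$ and $I_k$, for $k=3,\dots,m$.

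At the end of $I_m$, the state of $q^{(i)}$ is thus supported on queues $0$ and $m$, and is close to that of $q$. From there, it moves linearly in mode $m$ until $Ny_0=(1+\delta)y_m$, that is, until it is a multiple of $v$. The time and place at which this happens converge to those for $q$. By Lemma \ref{lem:cycle}(c), $q^{(i)}$ satisfies the conclusion for large $i$, which is a contradiction.
\end{proof}

\section{Stability Results.}\label{sec:stable}

In this section, we prove Theorem \ref{thm:stable}. The sum of the $n$ normalized workloads is a Lyapunov function when $\ell<1/n$. To reach $1/(n-1)$, we show that a suitable pair of queues can be counted as a single queue.

\subsection{Normalized Workloads.}

For a fluid solution, we now set
\[
y_k=w_k\lambda_kq_k,\qquad z_k=\frac{[(I-P\tr)^{-1}q]_k}{\lambda_k},\qquad \xi_k=\frac{x_k}{\lambda_k},
\]
and $\alpha_k=y_k/|y|$ when $q\ne0$. By \eqref{fluid}, and since $\lambda/\ell\in\mK$,
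\begin{equation}\label{basic}
z_k'=1-\xi_k,\qquad \sum_k\alpha_k\xi_k\ge1/\ell\qquad\text{a.e.\ on }\{q\neq0\}.
\end{equation}

Let $B_{mk}=\lambda_kP_{km}/\lambda_m$ be the time-reversed routing matrix. It is substochastic, and the Markov chain it defines is eventually killed, since $B$ is similar to $P\tr$. One has
\[
z=Gy,\qquad\text{where}\quad G=(I-B)^{-1}\operatorname{diag}\big(1/(w_k\lambda_k^2)\big).
\]
Let $H_{mk}$ be the probability that this chain ever visits $k$ when started from $m$. Then $G_{mk}=H_{mk}G_{kk}$ and $G_{kk}>0$, and $H_{mk}H_{km}<1$ for $m\ne k$.

We will use the following minimum principle, where $f\in\mathbb R^n$:
\begin{equation}\label{minp}
\text{if $u=Gf$ and $f_m\ge0$ for all $m\ne k$, then $u_m\ge\min(u_k,0)$ for all $m$.}
\end{equation}
Indeed, $u\ge Bu$ off $k$, and stopping the chain at $k$ gives $u_m\ge H_{mk}u_k$.

\subsection{Choice of a Pair of Queues.}

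Define the linear functionals
\[
\zeta_m(y)=\sum_{r\ne m}(Gy)_r=\sum_kZ_{mk}y_k .
\]
The coefficients $Z_{mk}$ are nonnegative, and are positive for $m\ne k$. For $i\ne j$, set
\[
\Delta(i,j)=Z_{ij}Z_{ji}-Z_{ii}Z_{jj}.
\]
The differences $Z_{ji}-Z_{ii}=(1-H_{ji})G_{ii}$ and $Z_{ij}-Z_{jj}=(1-H_{ij})G_{jj}$ are nonnegative and are not both zero. Hence, $\Delta(i,j)>0$.

From now on, fix a pair $i\ne j$ that maximizes $\Delta(i,j)$, and set
\[
Y_i=\frac{Z_{ij}\zeta_j-Z_{jj}\zeta_i}{\Delta(i,j)},\qquad
Y_j=\frac{Z_{ji}\zeta_i-Z_{ii}\zeta_j}{\Delta(i,j)} .
\]
Then $Y_i(e_i)=Y_j(e_j)=1$ and $Y_i(e_j)=Y_j(e_i)=0$, and
\begin{equation}\label{inverse}
\zeta_j=Z_{ji}Y_i+Z_{jj}Y_j,\qquad\zeta_i=Z_{ii}Y_i+Z_{ij}Y_j .
\end{equation}
Maximizing a determinant in order to bound coordinates is the idea behind Auerbach's lemma. Here, the functionals also change with the pair, and \eqref{minp} is needed to compare them.

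\begin{lemma}\label{lem:pair}
For all $y\ge0$,
\[
y_i\le Y_i(y)\le|y|-y_j\qquad\text{and}\qquad y_j\le Y_j(y)\le|y|-y_i .
\]
\end{lemma}

\begin{proof}
By linearity and symmetry, it suffices to show that $0\le Y_i(e_k)\le1$ for $k\ne j$. Let $f=Z_{jk}e_j-Z_{jj}e_k$ and $u=Gf$. Direct substitution gives
\[
\zeta_j(f)=0,\qquad\zeta_k(f)=\Delta(k,j),\qquad\zeta_i(f)=\Delta(i,j)\,Y_i(e_k).
\]
The first identity says that $\sum_{m\ne j}u_m=0$. Therefore, $\zeta_m(f)=u_j-u_m$ for every $m$.

Since $f$ is nonnegative off $k$, \eqref{minp} gives $u_m\ge\min(u_k,0)$ for all $m$. If $u_k>0$, this contradicts $\sum_{m\ne j}u_m=0$. So, $u_k\le0$ and $u_i\ge u_k$. By the choice of the pair,
\[
\zeta_i(f)\le\zeta_k(f)=\Delta(k,j)\le\Delta(i,j).
\]

Since $-f$ is nonnegative off $j$, \eqref{minp} also gives $u_m\le\max(u_j,0)$ for all $m$. If $u_j<0$, then $u_m=0$ for all $m\ne j$, because these terms are nonpositive and sum to $0$. This contradicts $u_j-u_k=\Delta(k,j)>0$. So, $u_j\ge0$ and $\zeta_i(f)=u_j-u_i\ge0$.
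\end{proof}

Let $y\ge0$ be nonzero. Since $\zeta_i+\zeta_j>0$, \eqref{inverse} shows that $Y:=Y_i+Y_j>0$. Set $p=Y_i/Y$. Lemma \ref{lem:pair} implies
\begin{equation}\label{dominate}
p\ge\alpha_i,\qquad1-p\ge\alpha_j .
\end{equation}
For instance, $Y_i\ge y_i$ and $Y_j\le|y|-y_i$ give the first bound.

\subsection{The Lyapunov Function.}

In the plane of $(\zeta_j,\zeta_i)$, the homogeneous form $p\,d\zeta_j+(1-p)\,d\zeta_i$ has an integrating factor. This provides our Lyapunov function.

\begin{lemma}\label{lem:lyap}
There is a Lipschitz function $U$ on $\mathbb R_+^n$, homogeneous of degree one and positive off the origin, such that, along every fluid solution, a.e.\ on $\{q\ne0\}$,
\begin{equation}\label{drift}
U'=\kappa(p)\,(n-1-\Xi),\qquad\text{where}\quad\Xi=p\,\xi_i+(1-p)\xi_j+\sum_{m\ne i,j}\xi_m .
\end{equation}
Here, $\kappa$ is continuous and positive on $[0,1]$.
\end{lemma}

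\begin{proof}
By \eqref{inverse}, $\zeta_j=YA(p)$ and $\zeta_i=YC(p)$, where
\[
A(p)=pZ_{ji}+(1-p)Z_{jj},\qquad C(p)=pZ_{ii}+(1-p)Z_{ij}.
\]
Let $D=pA+(1-p)C$ and $E=p\,dA/dp+(1-p)\,dC/dp$. Note that $D\ge p^2Z_{ji}+(1-p)^2Z_{ij}>0$. Define
\[
U=Ye^{\varphi(p)},\qquad\varphi(p)=\int_0^p\frac{E(s)}{D(s)}\,ds,\qquad\kappa=e^\varphi/D,
\]
with $U(0)=0$. This function is homogeneous, and is smooth and positive off the origin; hence, it is Lipschitz. Along a fluid solution,
\[
U'=\kappa(p)\,(DY'+EYp')=\kappa(p)\big(p\,\zeta_j'+(1-p)\zeta_i'\big).
\]
By \eqref{basic}, $\zeta_m'=n-1-\sum_{r\ne m}\xi_r$, which gives \eqref{drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}.]
By \eqref{basic} and \eqref{dominate},
\begin{equation}\label{Xi}
\Xi\ge\frac1\ell+\sum_{m\ne i,j}(1-\alpha_m)\xi_m .
\end{equation}
If $\ell<1/(n-1)$, then $U'\le-(1/\ell-n+1)\min\kappa<0$ whenever $q\ne0$, and Proposition \ref{prop:dai} applies. This includes the case $n=2$.

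It remains to consider $n\ge3$ and $\ell=1/(n-1)$. Here, $U$ is nonincreasing. Suppose that $U=1$ on an interval $[0,T]$, so that $\Xi=1/\ell$ a.e.\ there. Fix $m\notin\{i,j\}$.

At almost every time with $\alpha_m=1$, we have $y_k=y_k'=0$ for all $k\ne m$, and so $z'=y_m'Ge_m$. By \eqref{basic}, $\xi_m\ge1/\ell>1$ and $z_m'<0$ at such a time. Hence, $y_m'<0$ and $z_k'\le0$ for all $k$. That is, $\xi_k\ge1$ for all $k$, which gives $\Xi\ge1+\xi_m>1/\ell$. This is impossible, so $\alpha_m<1$ a.e.

By \eqref{Xi}, $\xi_m=0$ a.e., and so $z_m(T)\ge T$. But $z_m\le C_0U$ for a constant $C_0$, and therefore $T\le C_0$.

Now take $T=C_0+1$. Every solution that starts with $U=1$ has $U<1$ at time $T$. By Lemma \ref{lem:fluid}(a), these values are bounded by some $\beta<1$. By scaling, $U$ falls from any value $u$ to at most $\beta u$ within time $Tu$. So, every solution is zero from time $TU(q(0))/(1-\beta)$ on, and Proposition \ref{prop:dai} again applies.
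\end{proof}

The mean job sizes entered this argument only as positive constants in \eqref{fluid}. Theorem \ref{thm:stable} therefore also holds for the objective $\sum_jc_jQ_j\sigma_j$, with any fixed weights $c_j>0$.

\section{Instability in Two-Hop Networks with Unit-Sized Jobs.}\label{sec:graph}

The network for Theorem \ref{thm:graph} has $k$ components. Each consists of one \emph{sink} queue and two \emph{groups} of $k$ \emph{source} queues. In each slot, each source receives a job with probability $6/k^2$. After service, the job moves to the sink of its component, and after service there it leaves.

In the interference graph, each source is adjacent to all queues except the sources of its own group and the sink of its own component. There are no other edges. So, a schedule either serves only sinks, or is contained in the union of one group and its sink.

\begin{proof}[Proof of Theorem \ref{thm:graph}.]
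The traffic intensity is $6/k^2$ at each source and $12/k$ at each sink. It is covered by serving each of the $2k$ groups for a fraction $6/k^2$ of the time, and all sinks together for a fraction $12/k$. Hence, $\ell\le24/k$.

Let $d_i$ be the number of jobs at the sink of component $i$, and let $s_i^1,s_i^2$ be the numbers of jobs in its two groups. Put $b_i=\min(s_i^1,s_i^2)$, and define
\begin{equation}\label{V}
V=\sum_ib_i+\max_j\big(d_j+\max(s_j^1,s_j^2)\big)=\max_jV_j,\qquad\text{where}\quad V_j=d_j+s_j^1+s_j^2+\sum_{i\ne j}b_i .
\end{equation}
Clearly, $V\le|Q|$. Divide each slot into a service step, which includes the internal transfers, and an external arrival step.

\emph{A service step decreases $V$ by at most $1$.} If only sinks are scheduled, each $V_j$ decreases by at most $1$. Suppose instead that a source of component $j$ is scheduled. The weight of the schedule is then at most $d_j+\max(s_j^1,s_j^2)$. Since the schedule solves \eqref{mw}, the maximum in \eqref{V} is attained at $j$, and $V=V_j$. No other component is served, and at most one job leaves component $j$. So, $V_j$ decreases by at most $1$.

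\emph{An arrival step increases $V$ by at least the increase in $\sum_ib_i$.} This is immediate from \eqref{V}.

Now divide time into blocks of $k/4$ slots. For a given block, let $R$ be the number of components in which both groups receive an external arrival. At most $k/4$ components have a source scheduled during the block. In each other component counted by $R$, the arrival steps increase $b_i$ by at least $1$ in total. No arrival step decreases any $b_i$. The change in $V$ over the block is therefore at least
\[
(R-k/4)-k/4=R-k/2 .
\]
A given group receives no arrival in a block with probability $(1-6/k^2)^{k^2/4}\le e^{-3/2}$. So, the variables $R$ for successive blocks are i.i.d., with mean at least $(1-e^{-3/2})^2k>3k/5$. By the strong law of large numbers,
\[
\liminf_{t\to\infty}\frac{V(t)}t\ge\frac{3k/5-k/2}{k/4}=\frac25\qquad\text{almost surely.}\qedhere
\]
\end{proof}

\appendix

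\section{Fluid Limits and Positive Recurrence.}

\begin{proof}[Proof of Lemma \ref{lem:fluid}.]
Let $h(q)=\max_{x\in\mK}\sum_jw_jq_jx_j$, and let $\sigma_{\max}$ be the largest coordinate of any schedule. If (b) fails, there is a sequence of sample paths violating its conclusion, with $c\to\infty$ and $\max_{t\le cT}|W(t)|/c\to0$. Set
\[
q^c(t)=Q(\lfloor ct\rfloor)/c,\qquad X^c(t)=\int_0^t\hat x(\lfloor cs\rfloor)\,ds .
\]
The derivatives of $X^c$ lie in the compact convex set $\mK$. Along a subsequence, $q^c(0)$ converges, and $X^c$ converges uniformly to some $X$ with $X'\in\mK$ a.e. By \eqref{mart}, $q^c$ converges uniformly to a nonnegative path $q$ satisfying the first equation in \eqref{fluid}.

Since $Q_j(\sigma_j-Q_j)^+\le\sigma_{\max}^2$, the MaxWeight policy gives
\[
\sum_jw_jq_j^c\,(X^c_j)'\ge h(q^c)-n\sigma_{\max}^2/c .
\]
Integrate this over an arbitrary subinterval of $[0,T]$. The paths $q^c$ converge uniformly, and the bounded derivatives $(X^c)'$ converge weakly. In the limit, we obtain $\sum_jw_jq_jX_j'\ge h(q)$ a.e. So, $q$ is a fluid solution, which is a contradiction.

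The same argument, without the error terms, proves (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dai}.]
Let $c=|Q(0)|\to\infty$. By the law of large numbers for the arrivals and the Azuma--Hoeffding inequality, $\max_{t\le ct_0}|W(t)|/c\to0$ in probability, uniformly over the initial states. By Lemma \ref{lem:fluid}(b), $|Q(\lfloor ct_0\rfloor)|/c\to0$ in probability as well. These variables are at most $1$ plus $1/c$ times the number of external arrivals by time $ct_0$, and so they are uniformly integrable. Hence,
\[
\mathbb E\,|Q(\lfloor ct_0\rfloor)|\le c/2
\]
for all initial states outside a finite set.

Outside this set, the expected norm thus decreases by at least a fixed multiple of the elapsed time $\lfloor ct_0\rfloor$. By the multistep form of Foster's criterion \cite[Theorem 8.6]{Ro}, the expected time to reach the set is at most a constant times $|Q(0)|$. Since the one-step increments are integrable, the expected return times to the set are also finite.
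\end{proof}

\end{document}
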